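\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\PTIME}{\textsf{PTIME}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\msg}[1]{\mathit{#1}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}

\title{Robust undecidability and the degree frontier for synchronization
in constrained reconfigurable broadcast networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a reconfigurable broadcast network, identical finite-state agents send
messages to their neighbours in a changing graph. Synchronization asks
whether, in some network, all agents can reach a target set together.
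Balasubramanian, Bertrand and Markey proved it undecidable when the number
of link changes between two broadcasts is bounded by a constant, and
decidable if moreover all degrees are at most one.

We show that the least sufficient bound cannot even be approximated: no
algorithm separates the protocols that synchronize without any link change
from those that need more than $k$ changes per step. Here $k$ may be any
constant, or proportional to the length of the longest simple path of
receptions in the protocol, which is optimal up to a constant factor. We
also settle the case of bounded degree. With degree at most~$d$ and
$k\geq1$ changes per step, synchronization is undecidable if $d\geq2$ and
$k<2d$, and in \PTIME\ otherwise. For each fixed $d$, the least sufficient
$k$ can nevertheless be computed in polynomial time up to an error of one.
\end{abstract}

\section{Introduction}

Many distributed systems consist of an unknown number of copies of one
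program. Parameterized verification treats all sizes of such a system at
once, and its feasibility depends heavily on how the copies
communicate~\cite{GS92,Esp14}. In the ad hoc networks of Delzanno,
Sangnier and Zavattaro~\cite{DSZ10}, agents are the nodes of a graph, and a
message reaches all neighbours of its sender. Two basic questions are
\emph{coverability} (can some agent reach a target state?) and
\emph{synchronization} (can all agents be in target states at the same
time?). Both are undecidable on static graphs, and both are in \PTIME\ if
the graph may change freely~\cite{DSZ10,DSTZ12,Fou15}.

Balasubramanian, Bertrand and Markey~\cite{BBM18} studied the intermediate
\emph{$k$-constrained} semantics, where at most $k$ links change between
two broadcasts. They proved synchronization undecidable, by a reduction
given for $k=1$. They also proved it decidable on graphs of degree one,
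through Petri-net reachability, and in \PTIME\ when the bound is a
non-decreasing diverging function of the number of agents. Later work has
addressed coverability, with free reconfiguration or message
losses~\cite{BBM21} and on static graphs under various
restrictions~\cite{GSS24,BS26}. We know of no later improvement of the
results of~\cite{BBM18} on constrained synchronization.

The reduction of~\cite{BBM18} is delicate. A faithful simulation uses up
the whole budget of link changes, so that none is left for cheating. This
leaves open whether undecidability survives if the budget is only
approximate. It also leaves open every degree bound above one, since
counters are stored as degrees.

We answer both questions. Call \emph{threshold} of a protocol the least
$k$ for which it has a $k$-constrained synchronizing execution, and
\emph{depth} the maximal length of a simple path of receptions. A finite
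threshold is at most four times the depth, plus one. Our main result
(Theorem~\ref{thm-gap}) is that threshold zero cannot be distinguished from
a threshold above a fixed fraction of the depth. The same holds with the
square root of the number of states in place of the depth. For graphs of
degree at most $d$, we classify all pairs $d,k\geq1$
(Theorems~\ref{thm-undec} and~\ref{thm-ptime}); in particular, degree one
is in \PTIME. Finally, bounded degree makes the threshold computable up to
an error of one (Theorem~\ref{thm-approx}). Undecidability is thus robust
on arbitrary graphs, and needs an exact budget on graphs of bounded degree.

We borrow several ideas. The expansion argument behind
Theorem~\ref{thm-gap} is the one used for relative property~(T) by
Margulis, Burger and Shalom~\cite{Mar73,Bur91,Sha99}. Shuffling copies of
an execution, and forbidding cheating by exhausting the budget, come
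from~\cite{BBM18}. Continuous Petri nets were applied to leaderless
networks by Balasubramanian, Esparza and Raskin~\cite{BER21}.

\section{Broadcast networks and their reconfiguration thresholds}

We first recall the model, then attach two quantities to a protocol and
compare them.

\subsection{Reconfigurable broadcast networks}

\begin{definition}
A \emph{protocol} is a tuple $\PP=(Q,I,\Sigma,\Delta,F)$, with a finite set
$Q$ of states, sets $I,F\subseteq Q$ of initial and target states, a finite
alphabet $\Sigma$, and transitions
$\Delta\subseteq Q\times\{!m,?m\mid m\in\Sigma\}\times Q$.
\end{definition}

A \emph{configuration} is a non-empty finite simple graph with nodes
labelled by states. In a \emph{broadcast}, one node takes a transition
labelled $!m$ and each of its neighbours takes one labelled $?m$. The
broadcast is impossible if some neighbour has no such transition. A
\emph{reconfiguration} performs any number of \emph{flips}, a flip being
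the addition or removal of one edge. An \emph{execution} alternates
broadcasts and (possibly empty) reconfigurations. It is
\emph{synchronizing} if it starts with all labels in $I$ and ends with all
labels in~$F$. The initial edges are arbitrary.

We assume $I\cap F=\emptyset$, since otherwise a single node is
synchronized from the start. For a given execution, $B$ denotes its number
of broadcasts and $R$ its total number of flips.

\begin{theorem}[\cite{DSZ10,DSTZ12,Fou15}]\label{thm-free}
The existence of a synchronizing execution is decidable in \PTIME.
\end{theorem}

\subsection{Constraints on reconfigurations and on degrees}

An execution is \emph{$k$-constrained} if each reconfiguration has at most
$k$ flips. For $f\colon\nats\to\nats$, an execution with $n$ nodes is
\emph{$f$-constrained} if it is $f(n)$-constrained. It has
\emph{degree~$d$} if no node ever has more than $d$ neighbours.

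\begin{definition}
Let $d\in\{1,2,\dots,\infty\}$, and consider the synchronizing executions
of $\PP$ of degree~$d$. The \emph{threshold} $\kappa_d(\PP)$ is the least
$k\in\nats$ such that one of them is $k$-constrained. The \emph{rate}
$\alpha_d(\PP)$ is the infimum of $R/B$ over them. Both are $\infty$ if
there is no such execution. We omit $d$ when $d=\infty$.
\end{definition}

The problem shown undecidable in~\cite{BBM18} is thus whether
$\kappa(\PP)\leq k$.

\subsection{Comparing thresholds and rates}

For $d=\infty$, the next lemma is essentially the equivalence between
constrained and balanced executions of~\cite{BBM18}. We give a proof that
covers every~$d$.

\begin{lemma}\label{lem-rate}
For every integer $k\geq1$, we have $\kappa_d(\PP)\leq k$ if and only if
$\alpha_d(\PP)<k$. In particular $\alpha_d(\PP)\leq\kappa_d(\PP)$.
\end{lemma}

\begin{proof}
We may assume that executions start and end with a broadcast. A
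$k$-constrained one then has $R\leq k(B-1)<kB$.

Conversely, take an execution with $R<kB$. Running $k$ disjoint copies of
it yields one with $R\leq k(B-1)$. Split its reconfigurations into single
flips, removals first, so that the degree bound is kept. Call its first
broadcast the \emph{opener}, its last one the \emph{closer}, and let $m$ be
the number of operations in between. If $m\leq1$ we are done.

Otherwise take $N=m^3+m^2$ copies. In round $t=1,\dots,N+m-1$, copy $t-j+1$
performs the $j$-th of these operations, for all $j\leq m$ such that this
copy exists. The operations of a round concern distinct copies, so we may
order them freely. We insert the openers, in the order of the copies, and
the closers as follows.
\begin{itemize}
\item Each of the first $m$ rounds uses $m$ openers, at least one before
each operation.
\item Each of the next $N-m^2$ rounds starts with one opener. It then
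contains $B-1$ broadcasts and $R$ flips, which we arrange so that each
broadcast is followed by at most $k$ flips.
\item In the last $m^2-1$ rounds, a closer precedes each operation. More
than $m^3$ copies are ready to close when these rounds begin.
\end{itemize}
Copy $t$ is opened before it acts in round~$t$. Playing the remaining
closers completes a $k$-constrained synchronizing execution of degree~$d$.
\qed
\end{proof}

The \emph{depth} $\dep(\PP)<|Q|$ is the maximal length of a simple path of
$\PP$ made of receptions only.

\begin{proposition}\label{prop-upper}
If $\kappa(\PP)$ is finite, then $\kappa(\PP)\leq4\dep(\PP)+1$.
\end{proposition}

\begin{proof}
Take a synchronizing execution and delete the nodes that never broadcast.
In the run of each node, erase the loops made of receptions only. A node
with $b\geq1$ broadcasts keeps at most $(b+1)\dep(\PP)\leq2b\dep(\PP)$
receptions. Realize each of them by an edge added just before it and
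removed just after, and use no other edge. Then $R\leq4\dep(\PP)B$, and
Lemma~\ref{lem-rate} applies.
\qed
\end{proof}

\section{Synchronization under reconfiguration constraints}

\subsection{Robust undecidability on arbitrary topologies}

\begin{theorem}\label{thm-gap}
There is a constant $c>0$ such that, for every $k\in\nats$, no algorithm
accepts all protocols with $\kappa(\PP)=0$ and rejects all protocols with
\[
\kappa(\PP)>\max\bigl\{k,\ c\cdot\dep(\PP),\ c\sqrt{|Q|}\bigr\}.
\]
\end{theorem}

By Theorem~\ref{thm-free} and Proposition~\ref{prop-upper}, threshold zero
can be separated in \PTIME\ from threshold above $4\dep(\PP)+1$. The
dependence on the depth is therefore optimal up to a constant factor.

The difficulty is that a few flips suffice to fake one step of a simulated
machine, which is negligible in a long execution. We therefore let many
nodes, called hubs, each broadcast a whole claimed computation, together
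with some auxiliary vectors. Other nodes, called listeners, compare the
words of different hubs. The auxiliary vectors ensure that a single error
in the computation spoils a constant fraction of all comparisons.

\paragraph{Certificates.}
Bit strings are indexed from $0$ and implicitly extended by zeros. We write
$\one_m$ for a string whose only $1$ is at position~$m$. A triple of
strings of length $n$ is viewed as a word of length $n$ over $\FF^3$.

\begin{lemma}\label{lem-cert}
There is a regular language $K$ of triples of the form $(a,b,\one_m)$ for
which the following is undecidable. Given a bit string $x$, does it have a
\emph{certificate}, that is, a triple $(a,b,\one_m)\in K$ with
$a_j+b_{j+m}+x_j=0$ in $\FF$ for all $j\geq0$?
\end{lemma}

\begin{proof}
Fix a deterministic Turing machine, with a non-halting initial state, whose
halting on unary inputs is undecidable. A \emph{row} is a configuration of
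the machine, padded with blanks and terminated by~$\#$. Encode symbols by
blocks of $h$ bits ending in~$0$, reserving $0^h$ for a new symbol
$\diamond$. Put $(a,b,\one_m)$ in $K$ if, for some $y\in\nats$:
\begin{itemize}
\item $b$ encodes rows $c_0\cdots c_r$ with $r\geq1$, where $c_0$ is
initial for input $y$, has more than $y$ symbols and has a code of
length~$m$, and $c_r$ is halting;
\item $a+\one_{hy+h-1}$ encodes $c'_0\cdots c'_{r-1}\diamond^{|c_r|}$, where
$c'_i$ is the successor of $c_i$ and has the same length.
\end{itemize}
This is regular: $c'_i$ is aligned with $c_i$, and $y$ is marked in $a$ by
the only block ending in~$1$. For $x=\one_{hz+h-1}$, the equations say that
$y=z$ and that $c'_i=c_{i+1}$ for all $i<r$. So $x$ has a certificate if
and only if the machine halts on~$z$.
\qed
\end{proof}

\paragraph{Spreading errors.}
Fix $x$, of length $\ell\geq1$. Given $(a,b,e)\in K$ of length $n$, let
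$W=\FF^n\times\FF^n\times\FF^\ell$. Let $t\colon W\to W$ shift each of the
three components one position to the right, inserting $0$ and dropping the
last bit. For $u=(u^1,u^2,u^3)\in W$, put
\[
\lambda(u)=\langle a,u^1\rangle+\langle b,u^2\rangle+\langle x,u^3\rangle
\in\FF,
\qquad g=(\one_0,e,\one_0)\in W.
\]
If $e=\one_m$, then $\lambda(t^jg)=a_j+b_{j+m}+x_j$. Hence $(a,b,e)$ is a
certificate exactly when $\lambda(t^jg)=0$ for all~$j$.

A \emph{point} of length $n$ is a tuple $p=(a,b,e,u,v)$ with $(a,b,e)$ as
above and $u,v\in W$. It is \emph{admissible} if $\lambda(u)=0$. Five
involutions $f_0,\dots,f_4$ act on points. They fix $(a,b,e)$ and send
$(u,v)$, respectively, to
\[
(u,v),\qquad(v,u),\qquad(u+v,v),\qquad(u+tv,v),\qquad(u+g,v).
\]
The \emph{tag} of $p$ is $(u^3,v^3)$. Tags form a set $S$ of size
$L=4^\ell$. The \emph{word} of $p$ has length~$n$. Its $j$-th letter lists
the $j$-th bits of $a,b,e,u^1,u^2,v^1,v^2$, and is \emph{marked} if $j=0$.
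A point is determined by its tag and its word. The tag of $f_i(p)$ depends
only on the tag of~$p$, and its $j$-th letter depends only on letters $j-1$
and $j$ of~$p$. Below, $\norm{\cdot}$ is the $\ell^1$ norm.

\begin{lemma}\label{lem-expand}
If $x$ has a certificate, there is a non-empty set $Y$ of admissible points
of the same length that is invariant under all $f_i$ and has equally many
points of each tag. Otherwise, every finitely supported function $\mu\geq0$
that vanishes outside the admissible points satisfies
\[
\sum_{i=1}^4\norm{\mu\circ f_i-\mu}\ \geq\ \norm{\mu}/576 .
\]
\end{lemma}

\begin{proof}
Given a certificate, let $U$ be the span of the vectors $t^jg$, and let $Y$
consist of the points with that certificate and $u,v\in U$. The space $U$
contains $g$, is stable under $t$, lies in the kernel of $\lambda$, and
projects onto $\FF^\ell$. This proves the first claim.

For the second claim we adapt the argument of~\cite{Bur91,Sha99}. Since the
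$f_i$ fix $(a,b,e)$, we may treat each such triple separately and assume
that $\mu$ is a probability distribution on $W^2$. Write the sum as
$\delta^2$; we may assume $\delta\leq1$. Then $\varphi=\sqrt\mu$ satisfies
$\norm{\varphi\circ f_i-\varphi}_2\leq\delta$ for all~$i$. For linear forms
$\xi,\eta$ on~$W$, put
\[
\hat\varphi(\xi,\eta)=\frac1{|W|}\sum_{u,v}\varphi(u,v)(-1)^{\xi(u)+\eta(v)},
\qquad\sigma=\hat\varphi^{\,2}.
\]
By Parseval's identity, $\sigma$ is a probability distribution. The duals
of $f_1,f_2,f_3$ send $(\xi,\eta)$ to $(\eta,\xi)$, $(\xi,\eta+\xi)$ and
$(\xi,\eta+\xi t)$. By Parseval and Cauchy--Schwarz, each of them moves
$\sigma$ by at most $2\delta$ in $\ell^1$, hence changes the measure of any
set by at most~$\delta$. Composing with $f_4$ multiplies $\hat\varphi$ by
$(-1)^{\xi(g)}$, so $\sigma\{\xi(g)=1\}\leq\delta^2/4\leq\delta$.

Let $\ord\xi$ be the least $j$ with $\xi(t^jg)=1$, or $\infty$ if there is
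none. Consider the sets
\[
Z_<=\{\ord\xi<\ord\eta\},\quad Z_==\{\ord\xi=\ord\eta<\infty\},\quad
Z_>=\{\ord\xi>\ord\eta\}.
\]
The first dual map gives $\sigma(Z_>)\leq\sigma(Z_<)+\delta$. If
$\xi(g)=0$, then $\ord(\xi t)=\ord\xi-1$. So the third dual map sends
$(Z_<\cup Z_=)\setminus\{\xi(g)=1\}$ into $Z_>$, and
\[
\sigma(Z_<)+\sigma(Z_=)\leq\sigma(Z_>)+2\delta\leq\sigma(Z_<)+3\delta .
\]
Thus $\sigma(Z_=)\leq3\delta$. The second dual map sends $Z_<$ into $Z_=$,
so $\sigma(Z_<)\leq4\delta$ and $\sigma(Z_>)\leq5\delta$. Altogether,
$\sigma\{\ord\xi<\infty\}\leq12\delta$.

As $(a,b,e)$ is not a certificate, some $w=t^jg$ has $\lambda(w)=1$. Then
$\varphi$ and its translate by $(w,0)$ have disjoint supports, so
$\sum\sigma(\xi,\eta)(-1)^{\xi(w)}=0$. Hence $\sigma\{\xi(w)=1\}=1/2$,
which forces $\delta\geq1/24$.
\qed
\end{proof}

\paragraph{The protocol.}
The initial state of a node of the protocol $\PP_x$ determines one of the
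following roles. No reception is possible except those described.
\begin{itemize}
\item A \emph{hub} has a side, left or right, and a tag. It guesses, letter
by letter, the word of an admissible point $p$ with that tag. Its
\emph{$i$-th announcement} is $f_i(p)$ if it is a left hub, and $p$ if it
is a right hub. For each position $j$, and for $i=0,\dots,4$ in turn, it
receives $\msg{ping}_i$ exactly $L$ times and then broadcasts
$(i,\mathrm{side},s,\gamma)$, where $s$ and $\gamma$ are the tag and the
$j$-th letter of its $i$-th announcement. It is in $F$ when it has done so
for the whole word of an admissible point.
\item A \emph{listener} has a type $i\in\{0,\dots,4\}$ and performs
\emph{passes}. In a pass, for each $s\in S$ in a fixed order, it receives
$(i,\lft,s,\gamma)$ and then $(i,\rgt,s,\gamma)$, for some letter $\gamma$
that may depend on~$s$. All letters are marked in the first pass, and none
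is marked later. The listener broadcasts $\msg{ping}_i$ exactly once,
before one of its passes. It ignores, through self-loops, the hub messages
whose first component is not~$i$. It is in $F$ when it has pinged and has
just completed a pass.
\end{itemize}
A hub stores its tag, a counter up to $L$, and a bounded amount of other
data, including a state of an automaton for $K$ and a running value
of~$\lambda(u)$. Listeners use $O(L)$ states. Hence $|Q|=O(L^2)$ and
$\dep(\PP_x)=O(L)$, with constants independent of~$x$.

\begin{lemma}\label{lem-complete}
If $x$ has a certificate, then $\kappa(\PP_x)=0$.
\end{lemma}

\begin{proof}
Take $Y$ from Lemma~\ref{lem-expand}, with points of length $n$, and
partition it into classes having one point of each tag. Create a left and a
right hub for each point of~$Y$. A \emph{batch} of type $i$ has one
listener for each class. For every $p$ in its class, that listener is
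linked to the left hub of $f_i(p)$ and to the right hub of~$p$; both have
$i$-th announcement~$p$. Every hub has exactly one neighbour in each batch.
Create $nL$ batches of each type.

For each position $j$ and each $i$ in turn, let $L$ new batches of type $i$
ping. Then, for each $s\in S$ in order, let all left hubs whose $i$-th
announcement has tag $s$ broadcast, followed by all such right hubs. Each
listener of type $i$ thereby performs one pass. In the end all nodes are
in~$F$, and no edge was flipped.
\qed
\end{proof}

\begin{lemma}\label{lem-sound}
If $x$ has no certificate, then $\alpha(\PP_x)\geq10^{-6}L$.
\end{lemma}

\begin{proof}
Fix a synchronizing execution. Give a hub whose point has length $n$ the
weight $nL$. For every $i$, this is the number of listeners of type $i$
whose ping it receives. Let $\mu_\lft(p)$ and $\mu_\rgt(p)$ be the total
weights of the left and right hubs with point~$p$. Let $R_i$ be the number
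of pairs, made of a hub and a listener of type $i$, whose edge is flipped
at some time. Then $\sum_iR_i\leq R$.

Fix $i$. A \emph{slot} is a pair of a listener of type $i$ and a tag~$s$.
The hubs \emph{of} the slot are those whose $i$-th announcement has
tag~$s$. The slot is \emph{good} if no edge between its listener and one of
its hubs is ever flipped. At most $R_i$ slots are not good.

Every hub sends exactly one marked message with first component $i$, and
the listener receives exactly one such message for each side and tag. So in
any slot, at most one hub per side is permanently linked to the listener.
In a good slot there is exactly one per side, and no other hub of the slot
is ever heard. These two hubs receive the ping of the listener, and they
have the same $i$-th announcement, since the listener compares their entire
words. Let $\nu_i(p)$ count the good slots in which this announcement
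is~$p$. Then
\[
\nu_i\leq\mu_\lft\circ f_i\qquad\text{and}\qquad\nu_i\leq\mu_\rgt .
\]
On each side, at most $2R_i$ receptions of $\msg{ping}_i$ do not come from
good slots: at most $R_i$ along flipped edges, and at most one along a
permanent edge for each slot that is not good. Both differences above
therefore have norm at most $2R_i$, so that
$\norm{\mu_\lft\circ f_i-\mu_\rgt}\leq4R_i$.

As $f_0$ is the identity, we obtain
\[
\sum_{i=1}^4\norm{\mu_\lft\circ f_i-\mu_\lft}
\leq\sum_{i=1}^4(4R_i+4R_0)\leq16R .
\]
Lemma~\ref{lem-expand} gives $\norm{\mu_\lft}\leq9216R$, and then
$\norm{\mu_\rgt}\leq9220R$. The hubs perform
$5(\norm{\mu_\lft}+\norm{\mu_\rgt})/L\leq10^5R/L$ broadcasts. The listeners
of type $i$ have $L$ slots each, so there are at most
$(\norm{\nu_i}+R_i)/L\leq10^4R/L$ of them, and each broadcasts once. Hence
$B\leq10^6R/L$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-gap}]
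Choose $c$ such that $c\cdot\dep(\PP_x)$ and $c\sqrt{|Q|}$ are less than
$10^{-6}L$ for all~$x$. Appending zeros to $x$ does not affect its
certificates, so we may also assume $k<10^{-6}L$. By
Lemmas~\ref{lem-rate}, \ref{lem-complete} and~\ref{lem-sound}, an algorithm
as in the statement would decide the problem of Lemma~\ref{lem-cert}.
\qed
\end{proof}

Every semantics lying between the static and the $k$-constrained one thus
has an undecidable synchronization problem. This settles all bounding
functions, monotone or not.

\begin{corollary}
For any $f\colon\nats\to\nats$, the existence of an $f$-constrained
synchronizing execution is undecidable if $f$ is bounded, and in \PTIME\
otherwise.
\end{corollary}

\begin{proof}
If $f\leq k$, apply Theorem~\ref{thm-gap}. Let $f$ be unbounded, and take
any synchronizing execution, with $n$ nodes. We get one with $n+1$ nodes by
adding a twin of some node, which receives the same messages and repeats
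its broadcasts in isolation. Choose $N\geq n^2$ with $f(N)\geq(n+1)^2$.
Then $N$ is a sum of terms $n$ and $n+1$. Running the corresponding copies
one after the other gives an $f$-constrained synchronizing execution, so
Theorem~\ref{thm-free} applies.
\qed
\end{proof}

\subsection{Undecidability on bounded-degree topologies}

\begin{theorem}\label{thm-undec}
Fix $d\geq2$ and $1\leq k<2d$. It is undecidable whether
$\kappa_d(\PP)\leq k$.
\end{theorem}

\begin{proof}
We start from the following problem, which is undecidable by the usual
encoding of Turing machines. We are given regular languages $\msg{Init}$
and $\msg{Acc}$, and a relation $\msg{Step}$ on words of equal length,
recognized by an automaton reading pairs of letters. Every word involved
starts with a letter $\vdash$ and contains it only once. We ask for an
\emph{accepting sequence} $w_0,\dots,w_m$, with $w_0\in\msg{Init}$,
$w_m\in\msg{Acc}$ and $(w_j,w_{j+1})\in\msg{Step}$ for $j<m$. By
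Lemma~\ref{lem-rate}, it suffices to build a protocol that has a
synchronizing execution of degree $d$ with $R<kB$ exactly when such a
sequence exists.

The sequence is checked along a tree, one word per level. When $d=2$, inner
nodes have no spare edge with which to use up their share of the budget. We
therefore make the number of broadcasts decay geometrically along the tree,
and let the root pay for all of them. It does so by consuming messages from
\emph{burners}, which are forced to flip almost $2d$ edges per broadcast.
The constants are
\begin{gather*}
h=k(2d+1),\qquad E=2(2d-k)h-1,\qquad M=3kh,\qquad r=2dM-E,\\
D=(d-1)E,\qquad C=D+d-1,\qquad\theta=k/D .
\end{gather*}
They satisfy $r>0$, $\theta\leq1/(2d+1)$ and $2(2d-k)M-2k=k(3E+1)$.

\paragraph{The protocol.}
A \emph{burner} has a colour $c\in\mathbb{Z}/5\mathbb{Z}$. It broadcasts
the sequence $\bot\,(\msg{fuel}_{c+1}\,\msg{fuel}_{c+2})^M\,\bot$, where
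nobody can receive~$\bot$. It must also receive $\msg{fuel}_c$ exactly $r$
times, at arbitrary moments. It is in $F$ when both tasks are complete.

The other nodes are \emph{tree nodes}. They carry a \emph{level}: $0$ for
roots, and $1$, $2$ or $3$ for cells and leaves. Levels are related by
$0\to1\to2\to3\to1$. If $j\to j'$, we call $j$ a parent level of $j'$, and
$j'$ the child level of~$j$. A tree node broadcasts its level together with
either $\msg{idle}$ or a \emph{tick}, which is a letter or a blank. Ticks
from a parent level are \emph{inputs}, and $\msg{idle}$ from a parent level
is ignored. Roots and cells accept at any time any message from their child
level, and its only effect is to set a flag. The \emph{input word} and
\emph{output word} of a node consist of its non-blank inputs and of its own
non-blank ticks.
\begin{itemize}
\item A \emph{root} has a colour $c$ and works in rounds. In each round it
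receives $\msg{fuel}_c$, then broadcasts one tick and $\msg{idle}$ twice.
In the first round it broadcasts instead two ticks and $\msg{idle}$ once.
Its output word must be in $\msg{Init}$.
\item A \emph{cell} repeatedly receives $C$ inputs, at most one of them
non-blank, and then broadcasts one tick, which is blank exactly when all
$C$ inputs are. Its input and output words must be related by $\msg{Step}$.
\item A \emph{leaf} repeatedly receives $D$ inputs and then broadcasts
$\msg{idle}$. Its input word must be in $\msg{Acc}$.
\end{itemize}
A tree node is in $F$ when it has completed a round or repetition, its
words meet their condition and, unless it is a leaf, its flag is set. No
other receptions are possible.

\paragraph{Counting flips.}
Consider a synchronizing execution of degree $d$, with $n$ burners and $p$
roots. Let $\Phi$ be the number of fuel receptions by roots, and $R'$ the
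number of flips between tree nodes.

Suppose that $v$ receives fuel from a burner~$u$. By the choice of colours,
$u$ receives nothing from~$v$. Before the first of these receptions,
between any two of them, and after the last, $u$ broadcasts a message that
$v$ cannot receive. So each fuel reception accounts for two flips of its
own. There are $rn+\Phi\leq2dMn$ fuel receptions, whence $\Phi\leq En$. The
flips involving burners, minus $k$ times the broadcasts of burners, are
therefore at least
\begin{equation}\label{eq-burn}
2(rn+\Phi)-k(2M+2)n=\bigl(k(3E+1)-2E\bigr)n+2\Phi
\geq\bigl(3k+(d-1)\theta\bigr)\Phi .
\end{equation}

Roots broadcast $3\Phi$ messages, of which $\Phi+p$ are ticks. Let cells
and leaves broadcast $b_1$ and $b_2$ times, and let $o$ be the number of
ticks that are an input to $d$ nodes. Counting inputs gives
$Cb_1+Db_2\leq(d-1)(\Phi+p+b_1)+o$, that is,
\begin{equation}\label{eq-tree}
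k(b_1+b_2)\leq\theta\bigl((d-1)(\Phi+p)+o\bigr).
\end{equation}
Combining \eqref{eq-burn} and~\eqref{eq-tree}, we get
\begin{equation}\label{eq-total}
R-kB\ \geq\ R'-\theta\bigl((d-1)p+o\bigr).
\end{equation}

When a node receives fuel or an input, it has at most $d-1$ neighbours of
its child level. If its next tick is an input to $d$ nodes, an edge to its
child level was added in between. Only the second tick of a root has no
such reception since the previous tick. Hence $o\leq R'+p$.

\paragraph{If there is no accepting sequence.}
We claim that $p\leq2R'$. Each root or cell ticks $\vdash$ exactly once,
and each cell or leaf has it exactly once as an input. So a cell or leaf
has at most one permanent neighbour that is a root or cell of a parent
level. Call it \emph{steady} if none of its edges to parent levels is ever
flipped. A steady node has exactly one such neighbour, its \emph{parent},
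and its input word is the output word of that parent.

From a root, move to the node that set its flag, and continue in the same
way as long as the new node is a steady cell. Since parents are unique, the
roots and steady cells on these walks are all distinct, and so each walk
stops. It cannot stop at a steady leaf, as it would then spell an accepting
sequence. Its last move thus goes from some $y$ to a node $z$ that is not
steady. If the edge $yz$ is ever flipped, charge the root to this edge.
Otherwise $y$ is the only permanent root or cell of a parent level adjacent
to $z$; charge the root to a flipped edge between $z$ and a parent level.
Each edge is charged at most once in each way, which proves the claim.

Thus $(d-1)p+o\leq dp+R'\leq(2d+1)R'$, and \eqref{eq-total} gives
$R\geq kB$.

\paragraph{If there is an accepting sequence $w_0,\dots,w_m$.}
Take a static tree with a root at depth $0$, cells at depths $1,\dots,m$
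and leaves at depth $m+1$, in which each non-leaf has $d-1$ children. A
node at depth $j\leq m$ ticks $w_j$, with $DC^{m-j}-1$ blanks before each
letter. After each tick, the children that have completed a block of inputs
broadcast, and so on recursively. This brings the tree to $F$, provided the
root gets $\Phi_0=|w_0|DC^m-1$ fuel messages.

For each colour $c$, take $Es$ trees with a root of that colour and
$\Phi_0s$ burners, where $s$ is large. There are $N=2M\Phi_0s$ broadcasts
of $\msg{fuel}_c$, and the nodes of colour $c$ need
$r\Phi_0s+E\Phi_0s=dN$ receptions. List these receptions node by node, and
assign the $i$-th one to broadcast number $i$ modulo~$N$. For large $s$ no
node needs more than $N$ receptions, so each broadcast gets $d$ distinct
receivers. Run the burners in any order. Add the required edges just before
each broadcast, remove them just after, and let each root complete its
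round as soon as it gets fuel.

This execution has degree~$d$. All the estimates leading
to~\eqref{eq-total} are equalities, with $R'=o=0$. Hence
$R-kB=-\theta(d-1)p<0$.
\qed
\end{proof}

\subsection{Decidability results}

\paragraph{Large budgets and degree one.}
The cases left out by Theorem~\ref{thm-undec} are all tractable. Call a
state \emph{useful} if it occurs in some synchronizing execution of
degree~$d$.

\begin{theorem}\label{thm-ptime}
Fix integers $d,k\geq1$. The useful states can be computed in \PTIME. If
$k\geq2d$ or $d=1$, then whether $\kappa_d(\PP)\leq k$ is decidable in
\PTIME.
\end{theorem}

\begin{proof}
In a continuous Petri net, a transition may fire by any rational amount
$q>0$ if the marking dominates $q$ times its precondition. Reachability in
such nets is in \PTIME~\cite{FH15}. By clearing denominators, the following
question on ordinary nets is then in \PTIME\ too (see also~\cite{BER21}):
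can the empty marking reach, for some $n\geq1$, the marking with $n$ tokens
in a place $\msg{goal}$ and none elsewhere?

To test whether a state $q$ is useful, take one place per state, besides
$\msg{goal}$. Transitions create a token in $I$, delete a token in $F$,
perform a broadcast together with at most $d$ matching receptions, or read
a token in $q$ and add one to $\msg{goal}$. For fixed $d$ the net has
polynomial size. A token stands for a node, which waits in isolation before
its creation and after its deletion. So the answer is positive exactly when
$q$ is useful.

Any execution of degree $d$ becomes $2d$-constrained if we keep, at each
broadcast, only the edges of the sender. For $k\geq2d$ it is therefore
enough to check that some state is useful.

For $d=1$, take one place for each labelled connected component, which is a
node or a linked pair, and two places $\msg{goal}$ and $\msg{debt}$.
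Components labelled in $I$ can be created, and those labelled in $F$ can be
deleted. A broadcast within a component adds $k$ tokens to $\msg{goal}$.
Linking two nodes or splitting a pair adds one token to $\msg{debt}$. A
last transition removes one token from both places. The answer is positive
exactly when some synchronizing execution has $R<kB$, and
Lemma~\ref{lem-rate} concludes.
\qed
\end{proof}

\paragraph{Approximating the threshold.}
Theorem~\ref{thm-gap} has no analogue in bounded degree.

\begin{theorem}\label{thm-approx}
Fix an integer $d\geq1$. Given $\PP$, one can in \PTIME\ either determine
that $\kappa_d(\PP)=\infty$, or compute $k$ such that
$\kappa_d(\PP)\in\{k-1,k\}$. For each fixed $\varepsilon>0$, a finite rate
$\alpha_d(\PP)$ can be computed within $\varepsilon$ in \PTIME.
\end{theorem}

For $d\geq2$ the error of one cannot be removed, by
Theorem~\ref{thm-undec}. The proof cuts the runs of the nodes into short
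pieces, and describes their frequencies by a linear program. The main
obstacle is that pieces which fit together locally may form causal cycles.
We avoid these by dating the pieces with the following consequence of
Ramsey's theorem, which is a form of the amenability of the group of order
automorphisms of $\mathbb{Q}$ (compare~\cite{Pes98}). For a tuple $y$ and a
set $A$ of indices, $y_A$ is the corresponding subtuple.

\begin{lemma}\label{lem-ramsey}
For all $T$ and $\varepsilon>0$, there is a finitely supported rational
distribution $\pi$ on strictly increasing tuples $y\in\nats^T$ such that
the laws $\pi_A$ of the subtuples $y_A$ satisfy
$\norm{\pi_A-\pi_{A'}}\leq\varepsilon$ whenever $|A|=|A'|$.
\end{lemma}

\begin{proof}
As $\pi$ ranges over finitely supported distributions, the families
$(\pi_A-\pi_{A'})_{A,A'}$ form a convex subset of an $\ell^1$ space.
Suppose that $0$ is not in its closure. The Hahn--Banach theorem gives
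bounded functions $g_{A,A'}$ and $\gamma>0$ with
$\sum_{A,A'}\bigl(g_{A,A'}(y_A)-g_{A,A'}(y_{A'})\bigr)\geq\gamma$ for all
increasing~$y$. By Ramsey's theorem, there is an infinite set on whose
increasing tuples each $g_{A,A'}$ varies by less than $\gamma/4^T$. This is
a contradiction. A small perturbation makes $\pi$ rational.
\qed
\end{proof}

Fix $T\geq1$. A \emph{piece} is a path of $1$ to $T$ transitions through
useful states, equipped with a family of \emph{ports}. The piece may be
flagged \emph{initial} if it starts in $I$, and \emph{final} if it ends
in~$F$. A port is a non-empty set of positions of the path, and may carry
any of the flags of the piece. Its \emph{span} is the interval from its
first to its last position, extended to the start of the path if the port
is initial, and to the end if it is final. We require that
\begin{itemize}
\item each reception belongs to exactly one port;
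\item each port contains all the broadcasts in its span;
\item each position lies in at most $d$ spans.
\end{itemize}
The \emph{type} of a port consists of its flags and its sequence of labels
$!m$ or $?m$. The \emph{dual} type exchanges $!$ and~$?$. The \emph{cost}
of a port is $1$ minus half its number of flags.

Let $\Lambda_T$ be the least total cost of the ports, over all non-negative
weightings of the pieces such that:
\begin{enumerate}
\item the total number of broadcasts is $1$;
\item for each state $q$, as many non-initial pieces start in $q$ as
non-final pieces end in~$q$;
\item each type of port occurs as often as its dual.
\end{enumerate}
A piece has at most $dT$ ports. For fixed $d$ and $T$, this linear program
therefore has polynomial size, and can be built in \PTIME\ by
Theorem~\ref{thm-ptime}.

\begin{lemma}\label{lem-lp}
We have $\alpha_d(\PP)\leq\Lambda_T\leq\alpha_d(\PP)+2d(d+1)/T$.
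\end{lemma}

\begin{proof}
For the second inequality, take a synchronizing execution of degree~$d$.
Cut the run of each node after every $T$ transitions, and flag its first
piece initial and its last piece final. This makes at most $(d+1)B/T$ cuts.
Split each maximal period of presence of an edge at the cuts of its two
endpoints, and discard the parts that carry no message. Each remaining part
gives two dual ports. They are initial if the part includes the start of
the execution, and final if it includes the end. Each cut splits at most
$d$ periods, so the total cost is at most $R+2d(d+1)B/T$. Dividing the
multiplicities by $B$ gives a solution of the program.

For the first inequality, scale a rational optimal solution to a multiset
of pieces, and take $\pi$ from Lemma~\ref{lem-ramsey}. Replace every piece
by the same number of copies, carrying tuples distributed exactly as~$\pi$.
The $j$-th transition of a copy has \emph{date} $y_j$. The dates of the
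ports of a given type follow a mixture of laws $\pi_A$ with $|A|$ fixed,
and so do those of the dual type. We can thus pair all ports with dual
ports so that, in all but a fraction $\varepsilon$ of the pairs, both ports
have the same dates. Call these pairs \emph{good}, and the others
\emph{bad}.

Suppose that we have a large \emph{pool} of isolated nodes in every useful
state. An initial piece is played by a new node. Any other piece takes a
node from the pool just before its first date. A non-final piece gives its
node to the pool after its last date. We process the dates in increasing
order, as follows.
\begin{itemize}
\item A good pair is realized by an edge, present from just before its
first date until just after its last. The edge is present from the very
beginning if the ports are initial, and until the very end if they are
final. This takes no more flips than the cost of the two ports.
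\item A bad pair gets no edge. Consider a message on it, to be received by
a transition $(q,?m,q')$. At the date of the sender, a pool node in state
$q$ takes this transition, through a temporary edge. At the date of the
receiver, the node playing the receiver is exchanged with a pool node in
state $q'$, which takes over its edges. This costs at most $2d+2$ flips and
preserves the multiset of states of the pool.
\end{itemize}
A piece has at most one transition per date, so the broadcasts and
exchanges of one date involve disjoint sets of pieces and can be performed
in any order. By the conditions on ports, each broadcast reaches exactly
its intended receivers, and no degree exceeds~$d$. All new nodes and pool
nodes that do not end in the pool end in~$F$. By the second constraint of
the program, the pool ends with its original multiset of states. The number
of flips per broadcast is at most $\Lambda_T+O(\varepsilon)$, with a
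constant independent of~$\varepsilon$.

To obtain the pool, juxtapose synchronizing executions of degree $d$, pause
each when it exhibits the desired useful state, and remove all edges. Run
the above construction many times with this pool. Then restore the edges,
using pool nodes in the appropriate states, and finish the paused
executions. Their cost becomes negligible as the number of repetitions
grows. Hence $\alpha_d(\PP)\leq\Lambda_T+O(\varepsilon)$ for every
$\varepsilon>0$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-approx}]
If no state is useful, then $\kappa_d(\PP)=\infty$. Otherwise the rate is
finite, and Lemma~\ref{lem-lp} approximates it to any fixed precision. Take
$T=4d(d+1)$ and $k=\lfloor\Lambda_T\rfloor+1$. Then
$k-2<\alpha_d(\PP)<k$, and Lemma~\ref{lem-rate} gives
$\kappa_d(\PP)\in\{k-1,k\}$.
\qed
\end{proof}

\section{Conclusion}

On arbitrary topologies, the undecidability of constrained synchronization
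does not depend on an exact budget: protocols that need no reconfiguration
cannot be told from those whose threshold is within a constant factor of
the maximum for their depth. On topologies of degree at most $d$, and for
$k\geq1$, undecidability holds exactly when $d\geq2$ and $k<2d$, and it
disappears if an error of one link change per step is tolerated.

Two questions remain open. First, our gap is optimal in terms of the depth,
but we have not determined it in terms of the number of states: separation
from threshold zero is undecidable at $c\sqrt{|Q|}$ and tractable at
$4|Q|$. Second, the reduction of~\cite{BBM18} works on topologies whose
simple paths have bounded length, while ours use long paths. We do not know
whether the threshold can be approximated on such topologies.

\end{document}
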